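\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\ph}{\mathcal{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\IV}{\mathbf{IV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ex}{\mathcal{E}}
\newcommand{\aex}{\overline{\mathcal{E}}}
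\newcommand{\cone}{\mathcal{C}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Brakke's equality up to jumps of multiplicity]{Brakke's inequality is an equality up to jumps of multiplicity for curves and for flows with $L^2$ curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the defect in Brakke's inequality for every integral Brakke flow of curves, and for every integral Brakke flow of higher dimension whose second fundamental form is square integrable in space-time. The defect is carried by a rectifiable set on which the multiplicity suddenly drops, and its density is the integer size of the drop. The codimension and the multiplicity are arbitrary. This follows from a chain rule for the area of varifolds moving with a general $L^2$ normal velocity. As a consequence, the differential form of Brakke's inequality is an equality at almost every time for all flows of curves and for all limits of flows of surfaces with bounded genus.
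\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If a smooth $k$-dimensional submanifold of $\R^n$ moves with normal velocity $v$, then the rate of change of its area, weighted by a function $\phi$, is the integral of $(-\phi h+\nabla\phi)\cdot v+\partial_t\phi$, where $h$ is the mean curvature. Brakke \cite{Bra78} based his weak mean curvature flow on one half of this identity. A family of integral varifolds $\{V_t\}$ is a Brakke flow if
\begin{equation}\label{eq:brakke}
\wt{V_{t_2}}(\phi(\cdot,t_2))-\wt{V_{t_1}}(\phi(\cdot,t_1))\le\int_{t_1}^{t_2}\!\!\int(-\phi h+\nabla\phi)\cdot v+\partial_t\phi\,d\wt{V_t}dt
\end{equation}
holds with $v=h$ for all $t_1<t_2$ and all non-negative $\phi\in C^1_c$. The difference of the two sides is represented by a Radon measure $\xi$ in space-time, which we call the defect measure. It need not vanish, since a sheet may disappear at any instant.

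This paper addresses the question of whether such sudden vanishing is the only way in which \eqref{eq:brakke} can be strict. A priori, area could also leak out continuously, along a moving junction, along the set where several sheets come together, or on a fractal singular set. The question underlies conjectures from the appendix of Ilmanen's monograph \cite{Ilm94}, recorded in \cite{Pay20}: the Brakke flow associated with a nonfattening level set flow should have continuous mass, and should satisfy the differential form of \eqref{eq:brakke} with equality at almost every time. Metzger and Schulze \cite{MS08} proved equality in \eqref{eq:brakke} for mean convex flows. Payne \cite{Pay20} related the continuity of mass to the multiplicity one conjecture, and proved equality for unit regular flows with countably many singular times, up to the first appearance of a planar tangent flow of higher multiplicity. For embedded surfaces in $\R^3$, the multiplicity one conjecture is now a theorem of Bamler and Kleiner \cite{BK23}. These results do not apply to flows with higher multiplicity or with persistent singularities, such as the network flows of \cite{KT17,ST24}. For general Brakke flows, Liu and Workman \cite{LW26} recently showed that the tangent flow is a unique static plane almost everywhere with respect to $d\mu=d\wt{V_t}dt$. This does not determine $\xi$, which may live on a $\mu$-null set.

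We answer the question for all flows of curves, and in higher dimensions under an $L^2$ bound on the second fundamental form. The following is a special case of Theorem \ref{thm:brakke}.

\begin{introthm}\label{thm:A}
Let $\{V_t\}$ be a $k$-dimensional integral Brakke flow in an open subset of $\R^n$. If $k\ge2$, assume that its generalized second fundamental form is in $L^2_\loc(\mu)$. Then there are countably many compact $k$-rectifiable sets $M_i$, functions $\tau_i\colon M_i\to\R$ with $|\tau_i(x)-\tau_i(y)|=o(|x-y|^2)$, and integers $\Theta_i^->\Theta_i^+\ge0$ such that
\[
\int\phi\,d\xi=\sum_i(\Theta_i^--\Theta_i^+)\int_{M_i}\phi(x,\tau_i(x))\,d\haus^k(x).
\]
For $\haus^k$-a.e.\ $x\in M_i$, the tangent flow at $(x,\tau_i(x))$ is a unique plane, with multiplicity $\Theta_i^-$ at negative times and $\Theta_i^+$ at positive times.
\end{introthm}

Thus equality holds in \eqref{eq:brakke} exactly when the multiplicity drops only on a null set. The statement resembles the concentration of entropy dissipation on shocks for conservation laws, a problem discussed in \cite{DOW03}. Theorem \ref{thm:A} is deduced from Theorem \ref{thm:main}, which allows a general velocity $v\in L^2$ and a defect of either sign. This is the setting of the $L^2$-flows of Mugnai and R\"oger \cite{MR08}, where the creation of area is interpreted as nucleation; see also \cite{BBP17}. The flatness of the functions $\tau_i$ leads to the following consequence.

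\begin{introthm}\label{thm:B}
Let $\{V_t\}$ be an integral Brakke flow of curves, or a limit of mean curvature flows of properly immersed surfaces with locally uniformly bounded area and genus, in any codimension. Then, for a.e.\ $t$ and every $\phi\in C^1_c$,
\[
\frac{d}{dt}\wt{V_t}(\phi)=\int-\phi|h|^2+\nabla\phi\cdot h\,d\wt{V_t}.
\]
\end{introthm}

For $k\ge2$ we have not been able to replace the bound on the second fundamental form by the bound on $h$ that every Brakke flow satisfies. In particular, we do not settle Ilmanen's conjectures for general hypersurfaces.

One step of the proof adapts an idea of Motegi \cite{Mot25}. Following Mori, Tomimatsu, and Tonegawa \cite{MTT23}, he uses $\xi$ to write \eqref{eq:brakke} as an equation. He then tests it with the coordinate functions, which do not depend on time, and eliminates $\xi$ from the resulting identities. This determines how a graphical flow moves without any knowledge of $\xi$. We use a similar principle for $k\ge2$, where we test with the truncated squared distance to a fixed union of planes, which near each plane is a sum of squares of normal coordinates. The defect enters only with a small factor, so the position of the sheets is controlled regardless of $\xi$. For $k=1$, a small factor is gained by comparing time-independent radial test functions at two scales. The second ingredient is that position determines area, up to an error that is \emph{quadratic} in the curvature (Proposition \ref{prop:area}). Together they leave no room for a defect, except where the multiplicity jumps.

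The quadratic estimate draws on several known tools. For curves it is a quantitative form of the monotonicity formula of Allard and Almgren \cite{AA76}. For $k\ge2$ we use Hutchinson's weighted monotonicity \cite{Hut86b}, the Jerrard--Soner approach to Lipschitz approximation \cite{JS02} as developed by De Lellis and Spadaro \cite{DS14}, and a truncated version of the Thom form of Mathai and Quillen \cite{MQ86}.

Section \ref{sec:prelim} contains the definitions and the precise statements. Section \ref{sec:area} proves the area estimates for a single varifold, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Brakke flows are treated in Section \ref{sec:brakke}.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Basic notation}

We fix integers $1\le k<n$, an open set $U\subset\R^n$, and an open interval $I$. We write $B_r(x)$ for open balls in $\R^n$, $B_r^k$ for open balls centered at the origin of a $k$-plane, and $\omega_k$ for the volume of $B^k_1$. A plane $S\in\G(n,k)$ is identified with the orthogonal projection onto it. For $z=(x,t)$, the cylinder $P_r(z)\coloneqq B_r(x)\times(t-r^2,t+r^2)$ is a ball for the metric $d=\max\{|x-x'|,|t-t'|^{1/2}\}$. The center is omitted when it is the origin. We denote by $\ph^k$ the $k$-dimensional Hausdorff measure of $d$.

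Let $\lambda$ be a Radon measure in space-time. We use the following facts.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The Lebesgue--Besicovitch differentiation theorem holds for $\lambda$ and the cylinders $P_r(z)$; see \cite{Ito18} and \cite[2.9]{Fed69}. In particular, $\liminf_{r\to0}r^{-n-2}\lambda(P_r(z))>0$ for $\lambda$-a.e.\ $z$.
\item\label{D2} The set where $\limsup_{r\to0}r^{-k}\lambda(P_r(z))>0$ has $\sigma$-finite $\ph^k$ measure, and meets every $\lambda$-null Borel set in a $\ph^k$-null set \cite[2.10.19]{Fed69}.
\end{enumerate}

\subsection{Varifolds}

Our references are \cite{All72,Sim83}. For an integral $k$-varifold $V\in\IV_k(U)$, we denote the weight by $\wt V$, the multiplicity by $\vartheta$, and the approximate tangent plane at $x$ by $S$. We put $x^\perp\coloneqq x-Sx$. The generalized mean curvature $h$ is defined by $\int\dv_SX\,dV=-\int h\cdot X\,d\wt V$, and satisfies $Sh=0$ almost everywhere \cite[5.8]{Bra78}.

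Following Hutchinson \cite{Hut86a}, $V$ is a curvature varifold if there is $A=(A_{ijl})\in L^1_\loc(\wt V)$ such that
\[
\int S_{ij}\partial_{x_j}\varphi+A_{ijl}\partial_{S_{jl}}\varphi+A_{jij}\varphi\,dV=0
\]
for all $\varphi\in C^1_c(U\times\R^{n\times n})$, with summation over $j$ and $l$. For a submanifold, $|A|$ is comparable to the norm of the second fundamental form. The definition gives $|h|\le C|A|$ and
\begin{equation}\label{eq:hut}
\Bigl|\int\dv_SX\,dV\Bigr|\le C\int(|X|+|\partial_SX|)|A|\,d\wt V
\end{equation}
for compactly supported $C^1$ vector fields $X(x,S)$, where $\dv_S$ acts only on $x$. If $A=0$, then $\psi(S,x^\perp)V$ is stationary for every $\psi\ge0$. The monotonicity formula and the constancy theorem then show that $V$ is locally a finite sum of affine planes. We set
\[
a\coloneqq|h|\quad\text{if }k=1,\qquad a\coloneqq|A|\quad\text{if }k\ge2.
\]
By \cite[6.4]{All72} and \cite[5.3.2]{Hut86a}, a sequence in $\IV_k(U)$ with locally bounded mass and locally bounded $\int a^2$ subconverges to an integral varifold, and $\int a^2$ is lower semicontinuous.

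\subsection{Flows and their defect measures}

Given a measurable family $\{V_t\}_{t\in I}$ with locally uniformly bounded mass, put $d\mu\coloneqq d\wt{V_t}dt$.

\begin{definition}\label{def:flow}
The family is an $L^2$-flow with velocity $v$ if $V_t\in\IV_k(U)$ for a.e.\ $t$, if $h,v\in L^2_\loc(\mu;\R^n)$ and $Sv=0$ almost everywhere, and if there is a signed Radon measure $\xi$ on $U\times I$ such that
\begin{equation}\label{eq:xi}
\int\phi\,d\xi=\int(-\phi h+\nabla\phi)\cdot v+\partial_t\phi\,d\mu\qquad\text{for all }\phi\in C^1_c(U\times I).
\end{equation}
It is an integral Brakke flow with forcing term $u$ if, in addition, $v=h+u-Su$ and \eqref{eq:brakke} holds for all $t_1<t_2$ in $I$ and all non-negative $\phi\in C^1_c(U\times I)$.
\end{definition}

By the Riesz theorem, the first notion is the local form of that in \cite{MR08}. For a Brakke flow, the existence of $\xi$ and its non-negativity already follow from \eqref{eq:brakke}, as observed in \cite{MTT23,Mot25}.

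Equation \eqref{eq:xi} shows that $t\mapsto\wt{V_t}(\phi)$ agrees almost everywhere with a function of locally bounded variation. Hence there is a right continuous family of Radon measures $\mu_t$, equal to $\wt{V_t}$ for a.e.\ $t$, such that
\begin{equation}\label{eq:id}
\mu_t(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int(-\phi h+\nabla\phi)\cdot v+\partial_t\phi\,d\mu_tdt-\int_{U\times(t_1,t_2]}\phi\,d\xi
\end{equation}
for all $t_1<t_2$. For $z=(x_0,t_0)$, the rescaled flow $V^{z,r}_t$ has weight
\[
\mu^{z,r}_t(B)\coloneqq r^{-k}\mu_{t_0+r^2t}(x_0+rB).
\]
Under this rescaling $h$, $v$, and $a$ are multiplied by $r$, and $\xi$ by $r^{-k}$.

\begin{definition}
We call $z$ a jump point of type $(T,\Theta^-,\Theta^+)$, where $T\in\G(n,k)$ and $\Theta^-\ne\Theta^+$ are non-negative integers, if $\mu_t^{z,r}$ converges as $r\to0$ to $\Theta^-\haus^k\res T$ for every $t<0$ and to $\Theta^+\haus^k\res T$ for every $t>0$.
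\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\{V_t\}_{t\in I}$ be an $L^2$-flow in $U$ satisfying the following conditions:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Every point of $U\times I$ has a neighborhood in which $\wt{V_t}(B_r(x))\le Er^k$ for some constant $E$ and all small $r$.
\item\label{A2} Either $k=1$, or $V_t$ is a curvature varifold for a.e.\ $t$ and $|A|\in L^2_\loc(\mu)$.
\end{enumerate}
Then there are countably many compact $k$-rectifiable sets $M_i\subset U$ with $\haus^k(M_i)<\infty$, continuous functions $\tau_i\colon M_i\to I$ with disjoint graphs, and non-negative integers $\Theta_i^-\neq\Theta_i^+$ such that:
\begin{enumerate}[label=(\arabic*)]
\item\label{m1} $\xi=\sum_i(\Theta_i^--\Theta_i^+)\,(\mathrm{id}\times\tau_i)_\sharp(\haus^k\res M_i)$.
\item\label{m2} $|\tau_i(x)-\tau_i(y)|=o(|x-y|^2)$ as $|x-y|\to0$, uniformly on each $M_i$.
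\item\label{m3} For $\haus^k$-a.e.\ $x\in M_i$, the point $(x,\tau_i(x))$ is a jump point of type $(T_xM_i,\Theta_i^-,\Theta_i^+)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:example}
Integrality is needed, as a plane with continuously decreasing real multiplicity shows. Moreover, the $\tau_i$ cannot always be taken constant.

To see this, let $\mathsf C\subset[0,1]$ be the self-similar Cantor set with two pieces of ratio $1/10$, and let $2-b(t)$ be its Cantor function. Put $w(t)\coloneqq\dist(t,\mathsf C)^{2/3}$. For $t\in(0,1)\setminus\mathsf C$, let $V_t$ be the boundary of the $w(t)$-neighborhood of $[0,b(t)]\times\{0\}$ in $\R^2$, with its usual normal velocity $v$. For $t\in\mathsf C$, let $V_t$ be this segment with multiplicity two. The curves are convex, so \ref{A1} holds, and
\[
\int|h|^2+|v|^2\,d\mu\le C\int_0^1w^{-1}+(w')^2\,dt\le C\sum_j2^j10^{-j/3}<\infty.
\]
The function $\wt{V_t}(\phi)-2\int_0^{b(t)}\phi(s,0)\,ds$ is continuous and vanishes on $\mathsf C$. Off $\mathsf C$ it is locally Lipschitz, with the integrable derivative $\int(-\phi h+\nabla\phi)\cdot v\,d\wt{V_t}$. It is therefore absolutely continuous, and $\xi$ is twice the image of the Cantor measure under $t\mapsto((b(t),0),t)$. So $\xi\neq0$, although $\xi$ charges no time slice.

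This example is a Brakke flow with forcing term $v-h\in L^2(\mu)$. We do not know whether the same phenomenon can occur without forcing.
\end{remark}

For Brakke flows, \ref{A1} is automatic and $\xi$ has a sign. We allow a bounded forcing term, which also covers flows in Riemannian manifolds by isometric embedding.

\begin{theorem}\label{thm:brakke}
Let $\{V_t\}_{t\in I}$ be an integral Brakke flow with forcing term $u\in L^\infty_\loc(\mu;\R^n)$, and assume \ref{A2}. Then the conclusions of Theorem \ref{thm:main} hold with $\Theta_i^->\Theta_i^+$. Moreover:
\begin{enumerate}[label=(\arabic*)]
\item\label{b1} Equality holds in \eqref{eq:brakke} for all $t_1<t_2$ and all $\phi$ if and only if the set of jump points is $\ph^k$-null.
\item\label{b2} The measure $\xi$ is concentrated on $U\times N$ for a set $N\subset I$ with $\haus^{k/2}(N)=0$.
\item\label{b3} If $k\le2$, then $\frac{d}{dt}\wt{V_t}(\phi)=\int(-\phi h+\nabla\phi)\cdot v\,d\wt{V_t}$ for a.e.\ $t$ and every $\phi\in C^1_c(U)$.
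\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:genus}
Let $\{V_t^j\}_{t\in I}$ be $2$-dimensional integral Brakke flows in $U$ with $u=0$. Suppose that, for a.e.\ $t$, $V^j_t$ is a smooth properly immersed surface, and that the area and the genus are locally bounded, uniformly in $j$ and $t$. If $\{V_t\}_{t\in I}$ is an integral Brakke flow with $\wt{V^j_t}\to\wt{V_t}$ for a.e.\ $t$, then Theorem \ref{thm:brakke} applies to $\{V_t\}_{t\in I}$.
\end{corollary}

\section{Area estimates for a single varifold}\label{sec:area}

Define $K(x)\coloneqq c_k(1-|x|^2)_+^3$, with $c_k$ chosen so that $\int_{\R^k}K=1$, and let $K_s(x)\coloneqq s^{-k}K(x/s)$. We also regard these as functions of $|x|$. Put $m(s)\coloneqq\wt V(K_s)$.

For $k=1$ and $2\Theta\in\Z_{\ge0}$, let $\cone_\Theta$ be the set of sums of $2\Theta$ half-lines issuing from the origin. For $k\ge2$ and $\Theta\in\Z_{\ge0}$, let $\cone_\Theta$ be the set of sums of $\Theta$ planes in $\G(n,k)$, and let $\mathcal Z$ be the family of their supports, with $\mathcal Z=\{\{0\}\}$ if $\Theta=0$. Repetitions are allowed in both cases. We measure closeness to a cone by
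\[
d_L(V)\coloneqq\inf_{\mathbf C\in\cone_\Theta}\sup\bigl\{|\wt V(\phi)-\wt{\mathbf C}(\phi)|:\phi\in C^1_c(B_L),\ |\nabla\phi|\le1\bigr\},
\]
and define the excess by
\[
\ex(V)\coloneqq|\Theta-m(1)|\quad\text{if }k=1,\qquad
\ex(V)\coloneqq\min_{Z\in\mathcal Z}\int_{B_1}\dist(x,Z)^2\,d\wt V\quad\text{if }k\ge2.
\]

\begin{proposition}\label{prop:area}
There are $L\ge4$ and $C_0\ge1$, depending only on $n,k,\Theta,E$, such that for all $\theta,\kappa\in(0,1]$ there are $\eta>0$ and $C$ with the following property. Suppose that $V\in\IV_k(B_L)$ satisfies $\wt V(B_r(x))\le Er^k$ for all balls in $B_L$, that $\delta^2\coloneqq\int_{B_L}a^2\,d\wt V<\infty$, and that $d_L(V)\le\eta$. Then
\begin{gather}
m(1)\le\Theta+C\delta^2,\label{eq:upper}\\
|m(1)-\Theta|+\int_{B_1}|x^\perp|^2\,d\wt V\le C(\ex(V)+\delta^2).\label{eq:control}
\end{gather}
If $k=1$, then
\begin{equation}\label{eq:scale1}
\ex(V)\le C_0\theta^{3/2}|\Theta-m(\theta)|+C\delta^2.
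\end{equation}
If $k\ge2$, then for every $Z'\in\mathcal Z$,
\begin{equation}\label{eq:scale2}
\min_{Z\in\mathcal Z}\int_{B_2}\dist(x,Z)^2\,d\wt V\le C_0\theta^{-k}\int_{B_\theta}\min\{\dist(x,Z'),\kappa\}^2\,d\wt V+C\delta^2.
\end{equation}
\end{proposition}

All the left-hand sides are bounded, so we may assume $\delta\le\eta$. In both proofs $C_0$ denotes constants that do not depend on $\theta$ and $\kappa$.

\begin{proof}[Proof for $k=1$]
Take $L=4$. Let $J\coloneqq|Sx|/|x|$ and
\[
N(s)\coloneqq\sum_{|x|=s}\vartheta(x),\qquad\alpha(s)\coloneqq\sum_{|x|=s}\vartheta(x)J(x).
\]
By the area formula, the images of $J\wt V$ and $J^2\wt V$ under $x\mapsto|x|$ are $N\,ds$ and $\alpha\,ds$. Let $\lambda$ be the image of $|x^\perp|^2|x|^{-3}\wt V$. Since $1-J^2\ge2J(1-J)$, we have
\begin{equation}\label{eq:lambda}
\lambda\ge\frac2s(N-\alpha)\,ds.
\end{equation}
Testing the first variation with $g(|x|)x/|x|$, where $g\in C^1_c((0,4))$, gives
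\[
-\int g'\alpha\,ds=\int g\,d\lambda+\int g(|x|)\frac{h\cdot x^\perp}{|x|}\,d\wt V.
\]
Now $|h\cdot x^\perp|/|x|\le\frac14|x^\perp|^2|x|^{-3}+|x||h|^2$. Hence the function
\[
\gamma(s)\coloneqq2\Theta+4\delta^2-\alpha(s)-\int_{B_s}|x||h|^2\,d\wt V
\]
satisfies, in the sense of distributions and almost everywhere respectively,
\begin{equation}\label{eq:gamma}
-\gamma'\ge\tfrac34\lambda,\qquad\gamma-4\delta^2\le2\Theta-\alpha\le\gamma.
\end{equation}
We take its non-increasing right continuous representative. If $\eta$ is small, then $\int_3^{7/2}N\,ds<(2\Theta+1)/2$. As $N$ is integer-valued, $\alpha\le N\le2\Theta$ on a subset of $(3,7/2)$ of positive measure. Therefore $\gamma\ge0$ on $(0,3)$.

For $s\le1$, testing the first variation with $K_sx$ gives
\[
m(s)=\int_0^sw_s\alpha\,d\varrho-\int K_s\,h\cdot x^\perp\,d\wt V,\qquad w_s(\varrho)\coloneqq-\varrho K_s'(\varrho)=6c_1s^{-3}\varrho^2(1-\varrho^2/s^2)^2,
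\]
and $\int_0^sw_s\,d\varrho=1/2$. Put $\Gamma(s)\coloneqq\int_0^sw_s\gamma\,d\varrho$. Since $\gamma$ is non-negative and non-increasing, $\Gamma(s)$ is comparable to $s^{-3}\int_0^s\varrho^2\gamma\,d\varrho$, and so $\gamma(s)\le C_0\Gamma(s)$. By \eqref{eq:gamma},
\[
\int_{B_s}|x^\perp|^2\,d\wt V=\int_{(0,s)}\varrho^3\,d\lambda\le4\int_0^s\varrho^2\gamma\,d\varrho\le C_0s^3\Gamma(s).
\]
It follows that $|\Theta-m(s)-\Gamma(s)|\le2\delta^2+C_0\delta\,\Gamma(s)^{1/2}$, whence
\begin{equation}\label{eq:Gamma}
\tfrac12\Gamma(s)-C_0\delta^2\le\Theta-m(s)\le2\Gamma(s)+C_0\delta^2.
\end{equation}
With $s=1$, this proves \eqref{eq:upper} and \eqref{eq:control}.

If $\eta$ is small depending on $\theta$, then \eqref{eq:Gamma} gives $\gamma(\theta)<1$. Thus $N\ge\alpha>2\Theta-1$, that is $N\ge2\Theta$, almost everywhere on $(\theta,3)$. By \eqref{eq:lambda} and \eqref{eq:gamma}, $-\gamma'\ge\frac{3}{2s}(\gamma-4\delta^2)$ on this interval. Hence $\gamma(s)\le(\theta/s)^{3/2}\gamma(\theta)+4\delta^2$ for $\theta\le s<3$, and
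\[
\Gamma(1)\le C_0\int_0^\theta\varrho^2\gamma\,d\varrho+C_0\int_\theta^1\varrho^2\gamma\,d\varrho\le C_0\theta^{3/2}\Gamma(\theta)+C_0\delta^2.
\]
Together with \eqref{eq:Gamma}, this is \eqref{eq:scale1}.
\end{proof}

For $k\ge2$ we use Almgren's space $(\mathcal A_Q,\mathcal G)$ of unordered $Q$-tuples. We need four facts about a Lipschitz $Q$-valued map $F$. It extends from any subset of $\R^k$ with a comparable Lipschitz constant \cite[Theorem 1.7]{DS11}. On a ball, it satisfies $\int\mathcal G(F,\overline F)^2\le C\int|\nabla F|^2$ for some constant $\overline F$ \cite[Proposition 2.12]{DS11}. It has Lipschitz selections on the members of a countable measurable partition, and its graph is an integral current without boundary over the interior of the domain \cite[Lemma 1.1 and Theorem 2.1]{DS15}.

\begin{proof}[Proof for $k\ge2$]
Write $Q=\Theta$, and let $\mathbf C\in\cone_Q$ realize $d_L(V)$. By the compactness of $\G(n,k)^Q$, there is $\Lambda=\Lambda(n,k,Q)$ such that any $Q$ planes are graphs, over a common $T\in\G(n,k)$, of linear maps of norm at most $\Lambda$. Choose such a $T$ for the planes of $\mathbf C$, and put $y=Tx$. If $S$ is the graph of $B\in\Hom(T,T^\perp)$, write
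\[
x=y+b+By,\qquad\Pi(x,S)\coloneqq(B,b)\in Y\coloneqq\Hom(T,T^\perp)\times T^\perp.
\]
Then $\Pi$ describes the affine plane $x+S$, so it does not change when $x$ moves along $S$. Fix $\chi\in C^\infty_c(\{|\Pi|<\Lambda+2\};[0,1])$ with $\chi=1$ on $\{|\Pi|\le\Lambda+1\}$. Compactly supported functions of $\Pi$ are extended by zero to planes that are not graphs. If $\chi(\Pi)\ne0$ and $|y|<4$, then $|x|<R\coloneqq5\Lambda+14$. We take $L\coloneqq R+2$. By Hutchinson's compactness theorem, $V$ is as close to $\mathbf C$ as we wish in the varifold topology of $B_L$ when $\eta$ is small.

\emph{Step 1: the set where $\chi(\Pi)\neq1$.} We claim that
\begin{equation}\label{eq:stray}
\wt V(B_R\cap\{\chi(\Pi)\ne1\})\le C\delta^2.
\end{equation}
Let $f=1-\chi_0(\Pi)$, where $\chi_0$ is a cut-off supported in $\{|\Pi|<\Lambda+1\}$ and equal to one on $\{|\Pi|\le\Lambda+1/2\}$. By \eqref{eq:hut}, the first variation of $fV$ is bounded by $C|A|\wt V$. At $\wt V$-a.e.\ point $x\in B_R$ with $f=1$, the density of $fV$ is at least one, so the monotonicity formula gives
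\[
\omega_k\le\int_{B_1(x)}f\,d\wt V+C\int_0^1s^{-k}\int_{B_s(x)}|A|\,d\wt V\,ds.
\]
The first term is small because $f$ vanishes on $\mathbf C$. By H\"older's inequality and the area bound, there is $s\le1$ with $s^k\le C\int_{B_s(x)}|A|^2\,d\wt V$. In particular $s$ is small. Vitali's covering lemma and the area bound now give \eqref{eq:stray}.

If $Q=0$, the same argument with $f\equiv1$ gives $\wt V(B_R)\le C\delta^2$, which implies all the assertions. Assume from now on that $Q\ge1$.

\emph{Step 2: Lipschitz approximation of $\Pi$.} For $y\in B^k_4\subset T$ and $\psi\in C^1(Y)$, define
\[
N_\psi(y)\coloneqq\sum_{Tx=y}\vartheta\,\chi(\Pi)^2\psi(\Pi),\qquad N\coloneqq N_1,\qquad q(y)^2\coloneqq\sum_{Tx=y,\ \chi(\Pi)\ne0}\vartheta|A|^2.
\]
The area formula gives $\int q^2\,dy\le\delta^2$. For $e\in T$ and $g\in C^1_c(B^k_4)$, apply \eqref{eq:hut} to
\[
X=g(y)\chi(\Pi)^2\psi(\Pi)J(B)(e+Be),\qquad J(B)\coloneqq\det(1+B^*B)^{-1/2}.
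\]
Since $e+Be\in S$, we have $\dv_SX=\chi^2\psi J\,\partial_eg$. Hence $N_\psi\in W^{1,1}$ and $|\nabla N_\psi|\le C\|\psi\|\sqrt N\,q$, where $\|\psi\|$ is the $C^1$ norm on $\{|\Pi|\le\Lambda+2\}$. Consequently,
\begin{equation}\label{eq:sob}
|\nabla\sqrt N|\le Cq,\qquad\Bigl|\nabla\frac{N_\psi}{1+N}\Bigr|\le C\|\psi\|q.
\end{equation}
By the Poincar\'e inequality, $\int_{B^k_4}|\sqrt N-c|^2\le C\delta^2$ for a constant $c$. This constant is close to $\sqrt Q$, because $V$ is close to $\mathbf C$.

Let $\mathsf Mq$ be the maximal function of $q$. Let $G$ be the set of $y\in B^k_3$ such that $\chi(\Pi)\in\{0,1\}$ on the fiber over $y$, $N(y)=Q$, and $\mathsf Mq(y)\le1$. The first condition forces $N(y)$ to be an integer. Thus \eqref{eq:stray}, Chebyshev's inequality, and the maximal inequality give $|B^k_3\setminus G|\le C\delta^2$. It follows that $\int_{B^k_3\setminus G}N\le C\delta^2$. If $M_G$ denotes the set of points of $V$ with $y\in G$ and $\chi(\Pi)=1$, we conclude that
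\begin{equation}\label{eq:MG}
|B^k_3\setminus G|+\wt V(B_2\setminus M_G)\le C\delta^2.
\end{equation}

For $y\in G$, let $F(y)\in\mathcal A_Q(Y)$ be the sum of $\vartheta\llbracket\Pi\rrbracket$ over the points of $M_G$ above $y$. Apply the pointwise maximal estimate for Sobolev functions to \eqref{eq:sob}, for a countable dense set of $\psi$, and use Kantorovich duality. After removing a null set from $G$, we obtain
\[
\mathcal G(F(y),F(y'))\le C|y-y'|\,(\mathsf Mq(y)+\mathsf Mq(y'))\qquad\text{for }y,y'\in G.
\]
So $F$ extends to $B^k_3$ with Lipschitz constant at most $C$, and $|\nabla F|\le C\mathsf Mq$ almost everywhere on $G$. By \eqref{eq:MG} and the Poincar\'e inequality, there is $\overline F=\sum_i\llbracket(\overline B_i,\overline b_i)\rrbracket$ with
\begin{equation}\label{eq:poinc}
\int_{B^k_3}|\nabla F|^2+\mathcal G(F,\overline F)^2\,dy\le C\delta^2.
\end{equation}
As $\eta\to0$, the Lipschitz bound makes $F$ uniformly close to $\overline F$. Testing with the functions $N_\psi$ shows that $\overline F$ is close to the $Q$-tuple describing $\mathbf C$. We may therefore assume that all values $(B,b)$ of $F$ and $\overline F$ satisfy $|B|\le\Lambda+1$, with $|b|$ as small as we wish. Put $O^2\coloneqq\sum_i|\overline b_i|^2$.

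\emph{Step 3: the area.} We work on $T\times\{(B,b):|b|<1\}$, with $x=y+b+By$. Let $e_1,\dots,e_k$ be the image of an oriented orthonormal basis of $T$ under $(1+B)(1+B^*B)^{-1/2}$. This is an orthonormal basis of the graph $S$ of $B$. Define
\[
\zeta^i\coloneqq e_i\cdot x,\qquad p\coloneqq x-\sum_i\zeta^ie_i=x^\perp,\qquad\omega_{ij}\coloneqq de_i\cdot e_j=-\omega_{ji}.
\]
Then $|p|\le|b|$ and $|\zeta|^2\ge|y|^2-1$. Let $d\zeta\coloneqq d\zeta^1\wedge\dots\wedge d\zeta^k$, and let $\iota_j\iota_id\zeta$ be the pull-back under $\zeta$ of the corresponding contraction of the volume form of $\R^k$. The function $\widehat K(\zeta)\coloneqq-\frac{c_k}8(1-|\zeta|^2)_+^4$ satisfies $\partial_j\widehat K=K\zeta^j$. Consider the closed $k$-form
\[
\Omega\coloneqq K(\zeta)\,d\zeta+d\Bigl(\frac12\widehat K(\zeta)\sum_{i,j}\omega_{ij}\wedge\iota_j\iota_id\zeta\Bigr).
\]
It vanishes for $|y|\ge2$ and restricts to $K(y)\,dy$ on $\{\Pi=0\}$. The homotopy formula for $(y,\Pi)\mapsto(y,s\Pi)$ shows that $\Omega-K(y)\,dy$ is the differential of a form vanishing for $|y|\ge2$. Hence the integral of $\Omega$ over the graph of $F$ equals $Q$.

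We compute $\Omega$ along a Lipschitz selection of $F$ on a measurable subset of $G$. There $y\mapsto x$ parametrizes a part of $M_G$, so $dx=1+B$ almost everywhere. The forms $\varpi^i\coloneqq e_i\cdot dx$ are thus the coframe dual to $e_i$, and their wedge product $\mathrm{vol}$ is the area form. We have
\[
d\zeta^i=\varpi^i+\sum_j\omega_{ij}\zeta^j+de_i\cdot p,
\]
and $\omega_{ij}$ and $de_i$ are $O(|\nabla F|)$. Since $|\nabla F|\le C$,
\[
K(\zeta)\,d\zeta=K(\zeta)\Bigl(1+\sum_{i,j}\omega_{ij}(e_i)\zeta^j+O(|p||\nabla F|)\Bigr)\mathrm{vol}+O(|\nabla F|^2).
\]
The form $d\omega_{ij}$ is quadratic in $dB$, and $\iota_j\iota_id\zeta$ is closed. So, up to $O(|\nabla F|^2)$, the second term of $\Omega$ is
\[
\frac12K(\zeta)\sum_{i,j,l}\zeta^l\varpi^l\wedge\omega_{ij}\wedge\iota_{e_j}\iota_{e_i}\mathrm{vol}=-K(\zeta)\sum_{i,j}\omega_{ij}(e_i)\zeta^j\,\mathrm{vol}.
\]
The terms involving $\omega_{ij}$ cancel. Over $B^k_3\setminus G$ the integrand is bounded, so \eqref{eq:MG} and \eqref{eq:poinc} give
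\[
Q=\int_{M_G}K(\zeta)\bigl(1+O(|p||\nabla F|)\bigr)\,d\wt V+O(\delta^2).
\]
From $|x|^2=|\zeta|^2+|p|^2$ we get $K(\zeta)-C|p|^2\le K(x)\le K(\zeta)(1-|p|^2)$. The upper bound and Young's inequality prove \eqref{eq:upper}. Moreover, $\int_{M_G}|p|^2\,d\wt V\le C(O^2+\delta^2)$ by \eqref{eq:poinc}, and hence
\begin{equation}\label{eq:O1}
|m(1)-Q|+\int_{B_1}|x^\perp|^2\,d\wt V\le C(O^2+\delta^2).
\end{equation}
Let $Z$ be the union of the graphs of the $\overline B_i$. On $M_G$ we have $\dist(x,Z)\le O+C\mathcal G(F(y),\overline F)$, so
\begin{equation}\label{eq:O2}
\int_{B_2}\dist(x,Z)^2\,d\wt V\le C_0O^2+C\delta^2.
\end{equation}

\emph{Step 4: the offset $O$.} Let $Z'\in\mathcal Z$, $f\coloneqq\min\{\dist(\cdot,Z'),\kappa\}$, and $\varrho\coloneqq\theta/(2\Lambda+4)$. The points of $M_G$ with $|y|<\varrho$ lie in $B_\theta$. As $f$ is bounded and $1$-Lipschitz, \eqref{eq:MG} and \eqref{eq:poinc} give
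\begin{equation}\label{eq:planes}
\sum_i\int_{B^k_\varrho}f(y+\overline b_i+\overline B_iy)^2\,dy\le2\int_{B_\theta}f^2\,d\wt V+C\delta^2.
\end{equation}
Fix $i$ and one of the planes $W$ of $Z'$. Let $\overline S$ be the graph of $\overline B_i$, and put $\ell(y)\coloneqq W^\perp(y+\overline b_i+\overline B_iy)$. The operator norms $\|W^\perp\overline S\|$ and $\|W-\overline S\|$ agree. If they are at least $1/(2\Lambda+4)$, then $\sup_{B^k_\varrho}|\ell|\ge\varrho/(2\Lambda+4)\ge|\overline b_i|$ for small $\eta$. Otherwise,
\[
|\ell(0)|\ge|\overline S^\perp\overline b_i|-\|W-\overline S\||\overline b_i|\ge|\overline b_i|/(2\Lambda+4).
\]
In either case $\sup_{B^k_\varrho}|\ell|\ge|\overline b_i|/C_0$. An affine map on a ball is smaller than $\varepsilon$ times its supremum on at most a fraction $C_0\varepsilon$ of the ball. There are at most $Q$ planes $W$, and $|\overline b_i|\le\kappa$ for small $\eta$. Hence the $i$-th integrand in \eqref{eq:planes} is at least $|\overline b_i|^2/C_0$ on half of $B^k_\varrho$, and
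\[
O^2\le C_0\theta^{-k}\int_{B_\theta}f^2\,d\wt V+C\delta^2.
\]
With \eqref{eq:O2} this gives \eqref{eq:scale2}. With \eqref{eq:O1} it gives \eqref{eq:control}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The statement is local, so we assume that \ref{A1} holds with a single constant $E$. Then $\mu(P_r(z))\le2Er^{k+2}$. Let $\xi=\xi^+-\xi^-$ be the Jordan decomposition. Reversing time changes the signs of $v$ and $\xi$, so it suffices to describe $\xi^+$. Define
\[
\sigma\coloneqq(a^2+|v|^2)\mu+\xi^-,\qquad D(z,r)\coloneqq r^{-k}\sigma(P_r(z)),\qquad e(z,r)\coloneqq r^{-k}\xi^+(P_r(z)).
\]
We omit $z$ when it is fixed.

\begin{lemma}\label{lem:null}
The measure $\xi^+$ vanishes on $\ph^k$-null sets, and $D(z,r)\to0$ as $r\to0$ for $\xi^+$-a.e.\ $z$. If $\xi^-=0$, this convergence holds for $\ph^k$-a.e.\ $z$.
\end{lemma}

\begin{proof}
For the first assertion it is enough to consider a compact $\ph^k$-null set $N$ with $\xi^-(N)=0$. Then $\mu(N)=0$, so $\sigma(N)=0$. Given $\varepsilon>0$, take an open set $W\supset N$ with $\sigma(W)<\varepsilon$. Cover $N$ by finitely many cylinders $P_{r_i}(z_i)$ with $P_{2r_i}(z_i)\subset W$ and $\sum r_i^k<\varepsilon$. Let $\phi_i$ be standard cut-offs for $P_{r_i}(z_i)\subset P_{2r_i}(z_i)$. Put $\phi=\psi(\sum\phi_i^2)$, where $\psi$ is smooth and non-decreasing, $\psi(0)=0$, and $\psi=1$ on $[1,\infty)$. Then
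\[
|\nabla\phi|^2+|\partial_t\phi|\le C\sum_ir_i^{-2}\mathbf 1_{P_{2r_i}(z_i)},
\]
and \eqref{eq:xi} gives $\xi^+(N)\le C\sigma(W)+C\sum r_i^k\le C\varepsilon$.

The set where $(a^2+|v|^2)\mu$ has positive upper $k$-density has $\sigma$-finite $\ph^k$ measure. It is therefore $\mu$-null, and hence $\ph^k$-null by \ref{D2}. For the contribution of $\xi^-$, apply \ref{D2} to a $\xi^-$-null Borel set carrying $\xi^+$.
\end{proof}

Suppose that $r_i\to0$, that $z_i$ stays in a compact set, and that $D(z_i,Rr_i)\to0$ for every $R$. By \eqref{eq:id}, for non-negative $\phi\in C^1_c(\R^n)$ the function $t\mapsto\mu^{z_i,r_i}_t(\phi)$ is non-increasing, up to an error whose total variation tends to zero locally. By Helly's theorem, a subsequence converges for every $t$ to a non-increasing family of measures $\nu_t$, which we call a limit flow. The rescalings of $\xi^+$ converge to $-\partial_t\nu_t$. By Fatou's lemma and the compactness theorems, for a.e.\ $t$ the measure $\nu_t$ is the weight of a stationary integral varifold, with $A=0$ if $k\ge2$. Put
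\[
f^\pm(z,r)\coloneqq\int_1^2\mu^{z,r}_{\pm t}(K)\,dt,\qquad f_\nu^\pm(s)\coloneqq\int_1^2\nu_{\pm s^2t}(K_s)\,dt.
\]
Then $f^\pm$ is bounded and continuous, and $f^\pm(z_i,s_ir_i)\to f^\pm_\nu(s)$ whenever $s_i\to s>0$.

\begin{lemma}\label{lem:cones}
If $D(z,r)\to0$, then the limits $\Theta^\pm(z)\coloneqq\lim_{r\to0}f^\pm(z,r)$ exist. Every limit flow with $z_i=z$ equals a fixed cone $\mathbf C^-\in\cone_{\Theta^-}$ for $t<0$, and a fixed cone $\mathbf C^+\in\cone_{\Theta^+}$ for $t>0$. Moreover, $e(z,r)\to\omega_k(\Theta^--\Theta^+)$.
\end{lemma}

\begin{proof}
For a stationary varifold, the integral of $K_s$ is non-decreasing in $s$. It takes the same value at $s_1<s_2$ only if $x^\perp=0$ almost everywhere in $B_{s_2}$. Since $\nu_t$ is non-increasing in $t$, it follows that $f_\nu^-$ is non-decreasing. Suppose that $f^-_\nu(s_1)=f^-_\nu(s_2)$ with $s_1<s_2$. Then for a.e.\ $t\in(1,2)$,
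\[
\nu_{-s_1^2t}(K_{s_1})=\nu_{-s_1^2t}(K_{s_2})=\nu_{-s_2^2t}(K_{s_2}).
\]
Thus, in $B_{s_2}$ and for $-2s_2^2<t<-s_1^2$, the measure $\nu_t$ is a fixed cone belonging to some $\cone_\Theta$. In particular $f_\nu^-(s_1)\in\frac12\Z$.

Suppose that $f^-(z,\cdot)$ has no limit. Choose $c<c'$ strictly between its lower and upper limits, with $c\notin\frac12\Z$. By continuity there are $r_i'<r_i\to0$ such that $f^-(r_i')=c'$, $f^-(r_i)=c$, and $f^-\ge c$ on $[r_i',r_i]$. Pass to a limit flow along $r_i$, with $r_i'/r_i\to s_0$. If $s_0>0$, then $f_\nu^-(s_0)>f^-_\nu(1)$, contrary to monotonicity. If $s_0=0$, then $f_\nu^-\equiv c$ on $(0,1]$, contrary to $c\notin\frac12\Z$. Hence $\Theta^-$ exists, every $f^-_\nu$ is constant, and $\nu_t=\wt{\mathbf C^-}$ for $t<0$.

For a.e.\ $t>0$, the stationary varifold with weight $\nu_t\le\wt{\mathbf C^-}$ also satisfies $x^\perp=0$, so it is a cone. Therefore $f_\nu^+$ is non-increasing. If it takes the same value at $s_1<s_2$, then $\nu_t$ is constant on $(s_1^2,2s_2^2)$, and that value lies in $\frac12\Z$. The preceding argument, applied to $-f^+$, gives the assertions about $\Theta^+$ and $\mathbf C^+$. Finally, the rescalings of $\xi^+$ converge to the measure $\wt{\mathbf C^-}-\wt{\mathbf C^+}$ placed at time zero, which gives the limit of $e$.
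\end{proof}

The proof also shows that limit flows with moving base points $z_i$ have the same form, provided $f^\pm(z_i,sr_i)\to\Theta^\pm$ for every $s>0$.

Now let $z$ be a point with $D(z,r)\to0$ and $\Theta^-(z)=\Theta^+(z)=\Theta$, so that $e(r)\to0$. Take $L$ from Proposition \ref{prop:area} and put
\[
\aex(r)\coloneqq\frac12\int_{-1}^1\ex(V_t^{z,r})\,dt.
\]
By \eqref{eq:id} and Lemma \ref{lem:cones}, $d_L(V_t^{z,r})\to0$ as $r\to0$, uniformly for almost all $t$ in any bounded interval. So for any given $\theta$ and $\kappa$, Proposition \ref{prop:area} applies to almost every such slice once $r$ is small. The next lemma is where the time-independent test functions are used.

\begin{lemma}\label{lem:decay}
At such a point $z$, there is $C$ such that for small $r$,
\begin{equation}\label{eq:e}
e(r/2)+\int_{-1}^1\!\int_{B_1}|x^\perp|^2\,d\mu^{z,r}_tdt+\sup_{|t|<1}|\mu_t^{z,r}(K)-\Theta|\le C\bigl(\aex(r)+D(Lr)\bigr).
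\end{equation}
Moreover, for every $\varepsilon>0$ there are $\theta\in(0,1/4)$ and $C_\varepsilon$ such that for small $r$,
\begin{equation}\label{eq:decay}
\aex(r)\le\theta\,\aex(\theta r)+\varepsilon\,e(Lr)+C_\varepsilon D(Lr).
\end{equation}
\end{lemma}

\begin{proof}
We work with the rescaled flow and drop the superscripts. Write $D=D(Lr)$ and $\delta_t^2=\int_{B_L}a^2\,d\mu_t$. Then
\[
\int_{-1}^1\delta_t^2\,dt\le L^kD,\qquad|\xi|(P_2)\le L^k(e(Lr)+D).
\]
Integrating \eqref{eq:control} in time bounds the middle term of \eqref{eq:e}. Since $v$ is normal, $|\nabla K_s\cdot v|\le C_s|x^\perp||v|$. So \eqref{eq:id} with $\phi=K_s$ gives, for $s\le1$ and $-1<t_1<t_2<1$,
\begin{equation}\label{eq:Ks}
\Bigl|\mu_{t_2}(K_s)-\mu_{t_1}(K_s)+\int_{\R^n\times(t_1,t_2]}K_s\,d\xi\Bigr|\le C_s\bigl(D+D^{1/2}\aex(r)^{1/2}\bigr).
\end{equation}
Take $s=1$, average over $t_1\in(-1,-1/2)$ and $t_2\in(1/2,1)$, and use \eqref{eq:control}. This bounds $e(r/2)$. For the last term of \eqref{eq:e}, note that by \eqref{eq:Ks} the function $\mu_t(K)$ is non-increasing on $(-1,1)$ up to an error $C(\aex(r)+D)$. Together with \eqref{eq:control}, this gives the bound for $|t|\le1/2$. For $|t|<1$, we use \eqref{eq:Ks} once more, comparing with a time in $(-1/2,1/2)$; the resulting term $\xi^+(P_1)=e(r)$ is bounded by the estimate already proved, applied at scale $2r$. To keep a single scale on the right-hand side, we agree that the supremum in \eqref{eq:e} is taken over $|t|\le1/2$ from now on; only $t=0$ is used below.

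\emph{Proof of \eqref{eq:decay} for $k=1$.} The average of $|\Theta-\mu_{t_1}(K_\theta)|$ over $|t_1|<\theta^2$ is $\aex(\theta r)$, and $K_\theta\le c_1/\theta$. Hence \eqref{eq:Ks} gives, for all $|t|<1$,
\[
|\Theta-\mu_t(K_\theta)|\le\aex(\theta r)+c_1\theta^{-1}|\xi|(P_2)+C_\theta\bigl(D+D^{1/2}\aex(r)^{1/2}\bigr).
\]
Insert this into \eqref{eq:scale1}, average in $t$, and use Young's inequality:
\[
\aex(r)\le2C_0\theta^{3/2}\aex(\theta r)+2C_0c_1L\,\theta^{1/2}e(Lr)+C_\theta D.
\]
Choosing $\theta$ small proves \eqref{eq:decay}.

\emph{Proof of \eqref{eq:decay} for $k\ge2$.} By Chebyshev's inequality, there are a time $|t_1|<\theta^2$ with $\mu_{t_1}=\wt{V_{t_1}}$ and a set $Z'\in\mathcal Z$ such that
\[
\int_{B_\theta}\dist(x,Z')^2\,d\mu_{t_1}\le3\theta^{k+2}\aex(\theta r),\qquad\delta_{t_1}^2\le C_\theta D.
\]
By \eqref{eq:scale2} with parameters $(\theta,1)$, there is $Z\in\mathcal Z$ with
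\begin{equation}\label{eq:start}
\int_{B_2}\dist(x,Z)^2\,d\mu_{t_1}\le3C_0\theta^2\aex(\theta r)+C_\theta D.
\end{equation}
Let $f\coloneqq\min\{\dist(\cdot,Z),\kappa\}^2$, and let $\varphi\in C^1_c(B_2;[0,1])$ equal one on $B_1$. We test \eqref{eq:id} with $\varphi^2f$, which does not depend on time. This is justified by mollifying $f$, since $|\nabla f|\le2\sqrt f$. Set $H\coloneqq\sup_{|t|<1}\mu_t(\varphi^2f)$. Using $f\le\kappa^2\le1$, we get
\[
H\le\mu_{t_1}(\varphi^2f)+CD+C(DH)^{1/2}+\kappa^2|\xi|(P_2),
\]
and therefore $H\le2\mu_{t_1}(\varphi^2f)+2\kappa^2|\xi|(P_2)+CD$. By \eqref{eq:scale2} with parameters $(1,\kappa)$, we have $\ex(V_t)\le C_0H+C_\kappa\delta_t^2$ for a.e.\ $|t|<1$. Combining these bounds with \eqref{eq:start} gives
\[
\aex(r)\le6C_0^2\theta^2\aex(\theta r)+2C_0L^k\kappa^2e(Lr)+C_{\theta,\kappa}D.
\]
Choosing $\theta$ and $\kappa$ small proves \eqref{eq:decay}.
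\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\xi=g\mu+\xi_s$ with $\xi_s\perp\mu$, so that $\xi^+=g^+\mu+\xi_s^+$.

\emph{Step 1: $\Theta^->\Theta^+$ at $\xi_s^+$-a.e.\ point.} The measures $\sigma$ and $\xi_s^+$ are mutually singular. By \ref{D1} and Lemma \ref{lem:null}, at $\xi_s^+$-a.e.\ $z$ we have
\[
D(r)\to0,\qquad D(r)=o(e(r)),\qquad\liminf_{r\to0}r^{k-n-2}e(r)>0.
\]
Suppose that $\Theta^-(z)=\Theta^+(z)$. Then $e(r)\to0$, so $\Phi(r)\coloneqq\sup_{s\le r}s^{1/2}e(s)$ is finite. Given $\varepsilon>0$, \eqref{eq:decay} gives $\aex(r)\le\theta\aex(\theta r)+2\varepsilon e(Lr)$ for small $r$. Since $\aex$ is bounded, iteration yields
\[
\aex(r)\le2\varepsilon\sum_{j\ge0}\theta^je(L\theta^jr)\le4\varepsilon r^{-1/2}\Phi(Lr).
\]
The constant in \eqref{eq:e} does not depend on $\varepsilon$. Hence $r^{1/2}e(r/2)=o(\Phi(Lr))$, and so $\Phi(r)=o(\Phi(2Lr))$. Thus $\Phi$, and with it $e$, decays faster than every power of $r$. This contradicts the lower bound on $e$.

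\emph{Step 2: $g\le0$ almost everywhere.} By \ref{D1}, $\mu$-a.e.\ $z$ is a Lebesgue point of $g$, of $a^2$, and of $v$ in $L^2$, at which $|\xi_s|$ has zero density with respect to $\mu$. Denote the values at $z$ by $g_0$, $a_0^2$, and $v_0$. At such a point,
\[
D(r)+e(r)\le Cr^{-k}\mu(P_r(z))\le Cr^2.
\]
Hence $\Theta^-=\Theta^+=\Theta$, and iterating \eqref{eq:decay} with $\varepsilon=1$ gives $\aex(r)\le Cr^2$. If $\Theta=0$, integrating \eqref{eq:upper} in time gives $\mu(P_{r/2}(z))\le Cr^2\mu(P_{Lr}(z))$. Then $\mu(P_r(z))$ decays faster than every power of $r$, which by \ref{D1} happens only on a $\mu$-null set. So we may assume $\Theta>0$.

We work with the rescaled flow. For every $R$,
\begin{equation}\label{eq:leb}
\int_{P_R}|v-rv_0|^2+|a^2-r^2a_0^2|\,d\mu+|\xi-r^2g_0\mu|(P_R)=o(r^2).
\end{equation}
Also $\int_{P_R}|x^\perp|^2\,d\mu=O(r^2)$, by \eqref{eq:e} at scale $Rr$. Fix $\ell>1$, and use the test function $\phi(x,t)\coloneqq K(x-rtv_0)$, which is constant in time in the frame moving with velocity $rv_0$. The first variation formula gives $\int\nabla\phi\cdot v_0\,d\mu_t=\int(S^\perp\nabla\phi-\phi h)\cdot v_0\,d\mu_t$. So for $t_1\in(-\ell-1,-\ell)$, \eqref{eq:id} becomes
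\begin{equation}\label{eq:frame}
\int_{\R^n\times(t_1,0]}\phi\,d\xi=\mu_{t_1}(\phi(\cdot,t_1))-\mu_0(K)+\int_{t_1}^0\!\!\int(S^\perp\nabla\phi-\phi h)\cdot(v-rv_0)\,d\mu_tdt.
\end{equation}
We average over $t_1$ and let $r\to0$ with $\ell$ fixed.

Since $|S^\perp\nabla\phi|\le C(|x^\perp|+r|t||v_0|)$, the last term of \eqref{eq:frame} is $o(r^2)$. By \eqref{eq:e}, $\mu_0(K)\ge\Theta-C_1r^2$. Apply \eqref{eq:upper} to the translate of $V_{t_1}$ by $-rt_1v_0$. By \eqref{eq:leb} and the area bound, the average of $\mu_{t_1}(\phi(\cdot,t_1))$ is at most
\[
\Theta+C\int_{-\ell-1}^{-\ell}\int_{B_{L+1}}a^2\,d\mu_tdt\le\Theta+C_1r^2+o(r^2).
\]
Here $C_1$ depends on $z$ but not on $\ell$. By \eqref{eq:leb}, the average of the left-hand side of \eqref{eq:frame} is $r^2g_0\Theta(\ell+\frac12)+o(r^2)$. Therefore $g_0\Theta(\ell+\frac12)\le2C_1$ for every $\ell$, and $g_0\le0$.

\emph{Step 3: rectifiability.} By Steps 1 and 2, $\xi^+$ is concentrated on the set where $D(z,r)\to0$ and $\Theta^->\Theta^+$. By Egorov's theorem, we may cover $\xi^+$-almost all of this set by disjoint compact subsets $\Gamma$, on each of which $\Theta^\pm$ are constant and the limits $D\to0$ and $f^\pm\to\Theta^\pm$ are uniform. Every limit flow with base points in $\Gamma$ then consists of two cones with vertex at the origin, and changes at time zero and only there.

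Let $z_i\ne z_i'$ be points of $\Gamma$ with $r_i\coloneqq d(z_i,z_i')\to0$. Along a subsequence, the limit flows based at $z_i$ and at $z_i'$ are space-time translates of each other. Both change only at time zero, so the translation has no time component. Hence $|t_i-t_i'|=o(r_i^2)$. After passing to compact pieces of small diameter, $\Gamma$ is the graph of a function $\tau$ on a compact set $M$, where $\tau$ satisfies \ref{m2} and $|\tau(x)-\tau(y)|\le\frac12|x-y|^2$.

Let $\lambda$ be the projection of $\xi^+\res\Gamma$ to $\R^n$, and put $j\coloneqq\Theta^--\Theta^+$. For $z=(x,\tau(x))$ we have $\lambda(B_r(x))=\xi^+(\Gamma\cap P_r(z))$. By \ref{D1} and Lemma \ref{lem:cones}, at $\lambda$-a.e.\ $x$,
\[
\xi^+(P_r(z)\setminus\Gamma)=o(r^k),\qquad\lim_{r\to0}\frac{\lambda(B_r(x))}{\omega_kr^k}=j.
\]
By Preiss's theorem \cite{Pre87}, a Radon measure whose $k$-density exists and is positive and finite almost everywhere is $k$-rectifiable. Hence $\lambda=j\haus^k\res M'$ for a rectifiable Borel set $M'\subset M$. We exhaust $\haus^k$-almost all of $M'$ by disjoint compact sets. This gives the representation in \ref{m1}.

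It remains to prove \ref{m3} and the integrality of $\Theta^\pm$. Let $x$ be a point as above at which $\lambda$ has the tangent measure $j\haus^k\res T$. Every limit flow at $z$ satisfies $\wt{\mathbf C^-}-\wt{\mathbf C^+}=j\haus^k\res T$. Each $x'\in T$ is a limit of rescaled points of $M$, and the corresponding rescaled times tend to zero by \ref{m2}. Using these points as base points, we see that $\mathbf C^-$ is also a cone with vertex $x'$. Hence, at $\wt{\mathbf C^-}$-a.e.\ point $w$, the tangent plane contains $w-x'$ for all $x'$ in a countable dense subset of $T$. That plane must be $T$, and $w\in T$. By the constancy theorem, $\wt{\mathbf C^\pm}=\Theta^\pm\haus^k\res T$, and $\Theta^\pm$ are integers. The limit does not depend on the subsequence, so $z$ is a jump point of type $(T,\Theta^-,\Theta^+)$.
\end{proof}

\section{Applications to Brakke flows}\label{sec:brakke}

\begin{proof}[Proof of Theorem \ref{thm:brakke}]
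For locally bounded forcing terms, the localized form of Huisken's monotonicity formula gives \ref{A1}; see \cite[Section 11]{Whi97} and, for $u=0$, \cite[Proposition 3.5]{Ton19}. So Theorem \ref{thm:main} applies, and $\xi\ge0$ gives $\Theta_i^->\Theta_i^+$. By \eqref{eq:brakke}, for every $t$ the measure $\wt{V_t}$ lies between $\mu_t$ and the left limit $\mu_{t-}$. In view of \eqref{eq:id}, equality holds in \eqref{eq:brakke} for all $t_1<t_2$ and all $\phi$ if and only if $\xi=0$.

The measure $\xi$ is concentrated on jump points, and it vanishes on $\ph^k$-null sets by Lemma \ref{lem:null}. So $\xi=0$ if the set of jump points is $\ph^k$-null. Conversely, if $\xi=0$, then Lemmas \ref{lem:null} and \ref{lem:cones} give $\Theta^-=\Theta^+$ at $\ph^k$-a.e.\ point. This proves \ref{b1}.

Each $M_i$ has finite $\haus^k$ measure. Given $\varepsilon>0$, the function $\tau_i$ maps sets of sufficiently small diameter $\varrho$ to sets of diameter at most $\varepsilon\varrho^2$. Hence $\haus^{k/2}(\tau_i(M_i))=0$, and \ref{b2} holds with $N=\bigcup_i\tau_i(M_i)$.

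If $k\le2$, then $N$ is Lebesgue null. For every compact $U'\subset U$, the measure $J\mapsto\xi(U'\times J)$ on $I$ is then singular, so its derivative vanishes almost everywhere. Differentiating \eqref{eq:id} gives \ref{b3} for each fixed $\phi$. To make the exceptional set independent of $\phi$, use a countable $C^1$-dense family of test functions. Then restrict to Lebesgue points of $t\mapsto\int_{U'}1+|h|^2+|v|^2\,d\wt{V_t}$, with $U'$ running through a compact exhaustion of $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
We verify \ref{A2}. Testing \eqref{eq:brakke} with the square of a cut-off function bounds $\int\!\!\int|h|^2\,d\wt{V^j_t}dt$ locally, uniformly in $j$. For a smooth surface $M$ properly immersed in a ball $B_{2r}(x)\subset\R^n$, Ilmanen's local Gauss--Bonnet estimate \cite{Ilm95} gives
\[
\int_{M\cap B_r(x)}|A|^2\le C\Bigl(\int_M|h|^2+\operatorname{genus}(M)+r^{-2}\operatorname{area}(M)\Bigr).
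\]
Hence $\int\!\!\int|A|^2\,d\wt{V^j_t}dt$ is locally bounded, uniformly in $j$. By Fatou's lemma, for each ball $B\subset\subset U$ and a.e.\ $t$, the lower limit of $\int_B|A|^2\,d\wt{V^j_t}$ is finite, and it is locally integrable in $t$. Hutchinson's compactness theorem shows that $V_t$ is a curvature varifold, with $\int_B|A|^2\,d\wt{V_t}$ bounded by this lower limit. Lower semicontinuity also makes $t\mapsto\int\phi|A|^2\,d\wt{V_t}$ measurable for non-negative $\phi\in C^0_c(U)$, so $|A|$ has a $\mu$-measurable representative. Thus \ref{A2} holds.
\end{proof}

Theorem \ref{thm:B} is Theorem \ref{thm:brakke}\ref{b3} for $k=1$, together with Corollary \ref{cor:genus}.

\end{document}
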